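\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Sone}{{\bf S}^1}
\newcommand{\R}{{\bf R}}
\newcommand{\Diff}{\mathrm{Diff}^\omega({\bf S}^1)}
\newcommand{\PGL}{\mathrm{PGL}_2({\bf R})}
\newcommand{\PGLk}{\widetilde{\mathrm{PGL}}{}^k_2({\bf R})}
\newcommand{\Sch}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[A direct proof of Deroin's theorem]{A direct proof of Deroin's theorem on locally discrete expanding groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Deroin's theorem that the expanding, locally discrete groups of analytic circle diffeomorphisms are, after an analytic change of coordinate, uniform lattices in finite coverings of \(\PGL\). The invariant projective structure is built directly from limits of Schwarzian derivatives.
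\end{abstract}

\maketitle

\section{Introduction}

A cocompact Fuchsian group acts on the circle by analytic diffeomorphisms. The action is expanding, meaning that each point is expanded by some element. It is also locally discrete, meaning that nontrivial elements cannot approximate the identity on a complex disc centered on the circle. Both properties pass to finite coverings. Deroin \cite{Deroin} proved that there are no other finitely generated examples: any such group is analytically conjugate to a uniform lattice in the group \(\PGLk\) of all lifts of projective transformations to the \(k\)-fold covering of \(\R P^1\).

His proof has four stages. A criterion of Nekrashevych \cite{Nekrashevych} shows that the group is Gromov hyperbolic. The circle is then shown to cover the boundary of the group, and the convergence group theorem of Gabai \cite{Gabai} and Casson--Jungreis \cite{CJ} gives a topological conjugacy. This conjugacy is used to construct an Anosov flow on a closed \(3\)-manifold. Finally, Ghys' rigidity theorem \cite{Ghys} provides an invariant projective structure.

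In this note we prove the theorem (Corollary \ref{c: classification}) without any of these four stages. We use only the classical facts of one variable analysis recalled in Section \ref{s: preliminaries}. Finite generation is not assumed, and local discreteness is assumed at a single point.

The idea is as follows. Let \(E_n^\xi\) be an element that magnifies a neighborhood of the point \(\xi\) by a factor of about \(e^n\). Given \(x\), for all but finitely many \(\xi\) these elements contract near \(x\), and their Schwarzian derivatives converge there. As \(\xi\) moves along an arc, \(E_n^\xi\) traces a path in the Cayley graph, and the Schwarzian derivative changes by \(O(|Dg(x)|^2)\) at a vertex \(g\). By local discreteness, only \(O(1/\delta)\) vertices have \(|Dg(x)|\) of size \(\delta\), so together they contribute \(O(\delta)\). The limit is therefore locally constant in \(\xi\). We are left with finitely many limits at each \(x\), and their mean is an invariant projective structure.

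Several ingredients come from earlier work. Sections \ref{s: expansion} to \ref{s: comparison} rework the elementary part of \cite[Sections 4--7]{Deroin}, including the lines of expansion, their merging, and the finiteness given by Montel's theorem. The distortion technique goes back to Schwartz \cite{Schwartz} and Sullivan \cite{Sullivan}. The statements of Section \ref{s: contraction} have counterparts in \cite[Section 9]{Deroin}, where they are deduced from Gromov hyperbolicity. We obtain them from the projection argument familiar from the Morse lemma, together with Deroin's packing argument. The use of square summable derivatives to make Schwarzian derivatives converge at infinity, and so to produce a projective structure, is borrowed from the Duminy type theorem of Alvarez, Filimonov, Kleptsyn, Malicet, Meni\~no, Navas and Triestino \cite[Section 5]{AFKMMNT}, which concerns the orbit of a non expandable point. Our contribution is to make this mechanism work for expanding actions. The final passage from a projective structure to a lattice is a variant of the one in \cite{Deroin}.

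\vspace{0.5cm}

{\bf Organisation of the paper.} After the preliminaries, Section \ref{s: expansion} constructs the elements \(E_n^x\), and Section \ref{s: discreteness} derives minimality and the counting estimate from local discreteness. Sections \ref{s: comparison} and \ref{s: contraction} compare the lines of expansion and determine where they contract. Section \ref{s: rigidity} constructs the projective structure and ends with the classification.

\section{Index of notations}

\begin{itemize}
\item \(\Sone=\R/{\bf Z}\), and \(|V|\) is the length of an arc \(V\)
\item \(B(x,r)\): open disc of center \(x\) and radius \(r\) in \({\bf C}\)
\item \(G\): a subgroup of \(\Diff\), whose elements may reverse orientation
\item \(Dg\), \(\Sch g\): derivative and Schwarzian derivative of \(g\)
\item \(E_n^x\), \(r\), \(A\): lines of expansion and their constants (Lemma \ref{l: lines})
\item \(\Phi(\rho,K)\), \(F\): finite subsets of \(G\) (Lemma \ref{l: finiteness} and Proposition \ref{p: comparison})
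\item \(d\), \(c\): word metric of \(F\), and bound for the logarithms of the derivatives of elements of \(F\)
\item \(u_n(x,\xi)=\log|DE_n^\xi(x)|\)
\item \(U\): set of pairs \((x,\xi)\) for which \(u_n(x,\xi)\) is bounded above
\end{itemize}

\section{Preliminaries of complex analysis}\label{s: preliminaries}

When extending a circle diffeomorphism holomorphically, we tacitly replace it by a lift to \(\R\). We say that \(g\in\Diff\) is {\bf \(\rho\)-univalent at \(x\)} if it extends to an injective holomorphic map \(B(x,\rho)\to{\bf C}\). Such an extension commutes with complex conjugation, so its inverse agrees with \(g^{-1}\) at real points. By compactness, each \(g\) is \(\rho\)-univalent at every point for some \(\rho=\rho(g)>0\).

Besides Montel's theorem, we use the following three facts.

{\bf Koebe's estimates} \cite[Chapter 2]{Duren}. If \(g\) is injective and holomorphic on \(B(x,\rho)\), then
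\begin{equation}\label{eq: Koebe}
\frac1{12}\leq\frac{|Dg|}{|Dg(x)|}\leq 12\ \text{ on } B(x,\rho/2),\qquad
g\big(B(x,\rho/2)\big)\supset B\big(g(x),\rho|Dg(x)|/8\big).
\end{equation}

{\bf Koenigs' theorem} \cite[\S 8]{Milnor}. A holomorphic germ fixing a point with multiplier \(\lambda\), where \(|\lambda|>1\), takes the form \(w\mapsto\lambda w\) in a suitable holomorphic coordinate.

{\bf The Schwarzian derivative} \cite[Chapter 8]{Duren}. The expression \(\Sch g=\frac{D^3g}{Dg}-\frac32\big(\frac{D^2g}{Dg}\big)^2\) satisfies
\begin{equation}\label{eq: cocycle}
\Sch(f\circ g)=(\Sch f\circ g)\,(Dg)^2+\Sch g .
\end{equation}
Every real analytic function \(Q\) on \(\R\) is the Schwarzian derivative of an analytic local diffeomorphism \(\R\to\R P^1\), namely the ratio of two independent solutions of \(2y''+Qy=0\). This map is unique up to postcomposition by \(\PGL\).

\section{Expanding property and bounded distortion}\label{s: expansion}

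\begin{definition}
The group \(G\) is {\bf\em expanding} if each \(x\in\Sone\) satisfies \(|Dg(x)|>1\) for some \(g\in G\).
\end{definition}

\begin{lemma}\label{l: distortion}
Given a finite set \(S\subset\Diff\) and \(C>0\), there is \(\rho>0\) with the following property. If \(g_0=\id\), \(g_{i+1}\in Sg_i\) for \(0\leq i<n\), and \(\sum_{i=0}^n|Dg_i(x)|\leq C\), then \(g_n\) is \(\rho\)-univalent at \(x\).
\end{lemma}

\begin{proof}
Choose \(\eta,K>0\) so that every \(s\in S\) is \(\eta\)-univalent at every point and \(\log|Ds|\) is \(K\)-Lipschitz on the strip \(|\mathrm{Im}\,z|<\eta\). Take \(\rho\) with \(2C\rho\leq\eta\) and \(2CK\rho\leq\log2\).

We show by induction that on \(B=B(x,\rho)\) the map \(g_i\) is univalent and \(|Dg_i|\leq2|Dg_i(x)|\). If this holds for all \(j\leq i\), then \(g_j(B)\) lies in the disc of center \(g_j(x)\) and radius \(2\rho|Dg_j(x)|\leq\eta\). So \(g_{i+1}\) is univalent on \(B\), and for \(z\in B\) the chain rule gives
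\[ \log\frac{|Dg_{i+1}(z)|}{|Dg_{i+1}(x)|}\leq\sum_{j\leq i}2K\rho\,|Dg_j(x)|\leq\log 2. \qedhere\]
\end{proof}

\begin{lemma}\label{l: lines}
If \(G\) is expanding, there are constants \(0<r<1/2\) and \(A\geq1\), and elements \(E_n^x\in G\) for \(x\in\Sone\) and \(n\geq0\), such that \(E_0^x=\id\) and:
\begin{enumerate}[(i)]
\item \(e^n\leq|DE_n^x(x)|\leq Ae^n\);
\item \((E_n^x)^{-1}\) is \(r\)-univalent at \(E_n^x(x)\), and maps \(B(E_n^x(x),r)\) into \(B(x,12re^{-n})\);
\item if \(V\) is an open arc whose closure contains \(x\), then \(|E_n^x(V)|\geq r\) for all large \(n\).
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there are \(\lambda>1\) and a finite symmetric set \(S\subset G\) such that at each point some \(s\in S\) has \(|Ds|\geq\lambda\). Starting from \(x\), repeatedly apply such an element at the current point, and stop as soon as the derivative of the composition at \(x\) has modulus at least \(e^n\). Call this composition \(E_n^x\). Then (i) holds with \(A=\max_{s\in S}\max|Ds|\).

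Along the inverse word, the successive derivatives at \(E_n^x(x)\) have moduli at most \(1,\lambda^{-1},\lambda^{-2},\ldots\) By Lemma \ref{l: distortion}, \((E_n^x)^{-1}\) is \(2r\)-univalent at this point for some \(r<1/2\) independent of \(x\) and \(n\). Now \eqref{eq: Koebe} gives (ii). By (ii), for large \(n\) the map \((E_n^x)^{-1}\) sends one of the two open arcs of length \(r\) with endpoint \(E_n^x(x)\) into \(V\). This gives (iii).
\end{proof}

We fix such a family, and call \((E_n^x)_{n\geq0}\) the {\bf line of expansion} at \(x\).

\section{Local discreteness}\label{s: discreteness}

\begin{definition}
The group \(G\) is {\bf\em locally discrete in the analytic category at \(x\in\Sone\)} if no sequence in \(G\setminus\{\id\}\) extends univalently to a fixed complex neighborhood of \(x\) and converges there uniformly to the identity.
\end{definition}

\emph{From now on, \(G\) is expanding, and locally discrete in this sense at some point.}

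\begin{lemma}\label{l: minimal}
The group \(G\) is locally discrete at every point, and all its orbits are dense.
\end{lemma}

\begin{proof}
The points of local discreteness form a nonempty closed invariant set. Both assertions follow if we show that every nonempty closed invariant subset \(\Lambda\) of this set is the whole circle. Suppose that \(I\) is a component of \(\Sone\setminus\Lambda\), and let \(a\in\Lambda\) be an endpoint of \(I\). Let \(H\) be the group of orientation preserving elements of \(G\) that preserve \(I\). It fixes \(a\).

Let \(x\in\overline I\). By Lemma \ref{l: lines}(iii), for large \(n\) the arc \(E_n^x(I)\) is one of the finitely many components of \(\Sone\setminus\Lambda\) of length at least \(r\). Hence there is \(g_x\in G\) such that
\begin{equation}\label{eq: returns}
g_xE_n^x\in H\quad\text{for infinitely many } n.
\end{equation}

Taking \(x=a\), we find \(h\in H\) with \(\lambda=Dh(a)>1\). In a Koenigs coordinate \(w\) for \(h\), every \(f\in H\) satisfies
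\[ h^nfh^{-n}(w)=\lambda^nf(\lambda^{-n}w)\longrightarrow Df(a)\,w \]
uniformly on a fixed disc. By local discreteness at \(a\), the equality \(Df(a)=1\) forces \(f=\id\). So \(f\mapsto Df(a)\) embeds \(H\) in \(\R_{>0}\). In particular \(H\) is abelian, and the same limit shows that \(f(w)=Df(a)w\) for all \(f\in H\). By local discreteness again, these multipliers do not accumulate at \(1\). Thus \(H\) is infinite cyclic.

Now take \(x\in I\) not fixed by a generator of \(H\). A small open arc \(V\) around \(x\) has pairwise disjoint images under \(H\). But \eqref{eq: returns} and Lemma \ref{l: lines} provide infinitely many elements of \(H\) that send \(V\) to an arc of length at least \(r\min|Dg_x|\). This is impossible.
\end{proof}

\begin{lemma}\label{l: finiteness}
For \(\rho>0\) and \(K\geq1\), there is a finite set \(\Phi(\rho,K)\subset G\) that contains \(h^{-1}g\) whenever \(g\in G\) is \(\rho\)-univalent at \(x\), \(h\in G\) is \(\rho\)-univalent at \(y\), and
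\[ K^{-1}\leq\frac{|Dg(x)|}{|Dh(y)|}\leq K,\qquad \dist\big(g(x),h(y)\big)\leq\frac{\rho\,|Dh(y)|}{16}. \]
\end{lemma}

\begin{proof}
Put \(\rho'=\rho/(192K)\). For suitable lifts, \eqref{eq: Koebe} gives
\[ g\big(B(x,\rho')\big)\subset B\big(h(y),\rho|Dh(y)|/8\big)\subset h\big(B(y,\rho/2)\big). \]
So \(f=h^{-1}g\) is \(\rho'\)-univalent at \(x\), and \((12K)^{-1}\leq|Df(x)|\leq12K\).

Suppose that infinitely many distinct elements \(f_n\) have these last two properties, at points \(x_n\). By \eqref{eq: Koebe} and Montel's theorem, we may assume that \(x_n\to x_\infty\) and that lifts of the \(f_n\) converge on \(B(x_\infty,\rho'/4)\) to a univalent map. Then the nontrivial elements \(f_{n+1}^{-1}f_n\) converge to the identity on a complex neighborhood of \(x_\infty\), contrary to Lemma \ref{l: minimal}.
\end{proof}

\begin{lemma}\label{l: counting}
For each \(\rho>0\) there is \(C_\rho\) such that, for all \(x\in\Sone\) and \(0<\delta\leq1\),
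\[ \sum|Dg(x)|^2\leq C_\rho\,\delta, \]
where the sum runs over all \(g\in G\) that are \(\rho\)-univalent at \(x\) and satisfy \(|Dg(x)|\leq\delta\).
\end{lemma}

\begin{proof}
Consider first the terms with \(\delta/2<|Dg(x)|\leq\delta\). Cut the circle into \(\lceil32/(\rho\delta)\rceil\) arcs of equal length. If two of these elements \(g,h\) send \(x\) into the same arc, then \(h^{-1}g\in\Phi(\rho,2)\). So there are \(O(1/\delta)\) such terms, and their sum is \(O(\delta)\), with constants independent of \(x\) and \(\delta\). Apply this to \(\delta,\delta/2,\delta/4,\ldots\) and add.
\end{proof}

\section{Lines of expansion in the Cayley graph}\label{s: comparison}

\begin{proposition}\label{p: comparison}
There are a finite symmetric set \(F\subset G\), a constant \(\varepsilon>0\), and for each \(g\in G\) an integer \(T(g)\geq0\), such that for all \(x,y\in\Sone\) and \(n\geq0\):
\begin{enumerate}[(a)]
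\item \(E_{n+1}^x\in FE_n^x\);
\item \(E_n^y\in FE_n^x\) if \(\dist(x,y)\leq\varepsilon e^{-n}\);
\item \(E_m^{g(x)}g\in FE_n^x\) if \(m\geq T(g)\) and \(\big|\,m+\log|Dg(x)|-n\,\big|\leq1\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(F\) consist of the elements of \(\Phi(r,eA)\) and their inverses, and let \(\varepsilon=r/(16A)\). Choose \(T(g)\) so that \(g^{-1}\) is \(12re^{-T(g)}\)-univalent at every point.

In each case, let \(E\) be the element on the left, and put \(y=x\) in cases (a) and (c). By Lemma \ref{l: lines}(ii), together with the choice of \(T(g)\) in case (c), the map \(E^{-1}\) is \(r\)-univalent at \(E(y)\). By Lemma \ref{l: lines}(i),
\[ \frac1{eA}\leq\frac{|DE(y)|}{|DE_n^x(x)|}\leq eA,\qquad \dist(x,y)\leq\frac{r}{16\,|DE(y)|}. \]
Lemma \ref{l: finiteness}, applied to \((E_n^x)^{-1}\) and \(E^{-1}\), gives \(E(E_n^x)^{-1}\in F\).
\end{proof}

By (a), \(E_n^x\) is a product of \(n\) elements of \(F\). It then follows from (c) that \(F\) generates \(G\). Let \(\norm{\cdot}\) be the corresponding word length, and set
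\[ d(g,h)=\norm{hg^{-1}},\qquad c=\max_{f\in F}\max_{\Sone}\log|Df|>0. \]
Since \(F\) is symmetric, for all \(g,h\in G\) and \(x\in\Sone\) we have
\begin{equation}\label{eq: Lipschitz}
\big|\log|Dg(x)|-\log|Dh(x)|\big|\leq c\,d(g,h).
\end{equation}

\section{Contraction along lines of expansion}\label{s: contraction}

We now follow the line of expansion at \(\xi\) and measure its derivative at another point \(x\). Write
\[ u_n=u_n(x,\xi)=\log|DE_n^\xi(x)|, \]
so that \(u_0=0\) and \(|u_{n+1}-u_n|\leq c\). The next lemma says that this sequence falls off linearly on both sides of a maximum.

\begin{lemma}\label{l: tent}
There are \(\alpha,\beta>0\) such that, for all \(x,\xi\in\Sone\) and \(0\leq i\leq j\),
\[ \alpha(j-i)\leq2\max_{i\leq l\leq j}u_l-u_i-u_j+\beta. \]
\end{lemma}

\begin{proof}
Let \(L=\lceil2c\rceil\) and \(T=\max_{\norm g\leq L}T(g)\). Write \(g_l=E_l^\xi\) and \(M=\max_{i\leq l\leq j}u_l\). We continue each \(g_l\) by an expansion, so that all the derivatives at \(x\) become comparable. For \(i\leq l\leq j\), put
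\[ m_l=T+\lfloor M\rfloor-\lfloor u_l\rfloor\geq T,\qquad p_l=E_{m_l}^{g_l(x)}g_l . \]
Then \(d(g_l,p_l)\leq m_l\leq T+1+M-u_l\).

If \(|l-l'|\leq L\), the element \(g=g_{l'}g_l^{-1}\) has length at most \(L\). Moreover \(\log|Dg(g_l(x))|=u_{l'}-u_l\) differs from \(m_l-m_{l'}\) by at most \(1\). Proposition \ref{p: comparison}(c), at the point \(g_l(x)\), gives \(d(p_l,p_{l'})\leq1\). Going from \(i\) to \(j\) in steps of size at most \(L\), we get \(d(p_i,p_j)\leq(j-i)/(2c)+1\).

On the other hand, Lemma \ref{l: lines}(i) and \eqref{eq: Lipschitz}, at the point \(\xi\), give \(j-i-\log A\leq c\,d(g_i,g_j)\). By the triangle inequality,
\[ \frac{j-i-\log A}{c}\leq d(g_i,g_j)\leq\frac{j-i}{2c}+2T+3+2M-u_i-u_j. \]
The lemma follows with \(\alpha=1/(2c)\) and \(\beta=2T+3+(\log A)/c\).
\end{proof}

Let \(U\) be the set of pairs \((x,\xi)\in\Sone\times\Sone\) such that \(\sup_nu_n(x,\xi)<\infty\).

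\begin{proposition}\label{p: contraction}
The set \(U\) has the following properties.
\begin{enumerate}[(1)]
\item For each \((x_0,\xi_0)\in U\), there are open arcs \(I\ni x_0\) and \(J\ni\xi_0\) and a constant \(C\) such that \(|DE_n^\xi(x)|\leq Ce^{-\alpha n}\) for all \((x,\xi)\in I\times J\) and \(n\geq0\). In particular \(U\) is open.
\item For each \(x\), only finitely many \(\xi\) satisfy \((x,\xi)\notin U\).
\end{enumerate}
\end{proposition}

\begin{proof}
If \(M\geq0\) and \(n\) is the first index with \(u_n>M\), then \(u_n\leq M+c\), and Lemma \ref{l: tent} gives
\begin{equation}\label{eq: first passage}
\alpha(n-i)\leq u_n-u_i+\beta\qquad(0\leq i\leq n).
\end{equation}

(1) Let \(M=c+1+\sup_nu_n(x_0,\xi_0)\) and \(n_0=(M+c+\beta)/\alpha\). By Proposition \ref{p: comparison}(b) and the continuity of \(DE_n^{\xi_0}\), we can choose \(I\) and \(J\) so that on \(I\times J\)
\[ u_n(x,\xi)\leq u_n(x,\xi_0)+c\leq M\qquad\text{for all } n\leq n_0. \]
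By \eqref{eq: first passage} with \(i=0\), a first index with \(u_n>M\) would be at most \(n_0\). Hence \(u_n\leq M\) on \(I\times J\) for all \(n\). Lemma \ref{l: tent} with \(i=0\) now gives \(u_n\leq2M+\beta-\alpha n\).

(2) Suppose that \((x,\xi)\notin U\). For an integer \(m\geq0\), let \(n\) be the first index with \(u_n>m\), and note that \(n\geq m/c\). Consider the path \(h_l=E_{n-l}^\xi(E_n^\xi)^{-1}\), \(0\leq l\leq n\), which starts at the identity and has steps in \(F\). At the point \(y=E_n^\xi(x)\), inequality \eqref{eq: first passage} gives \(|Dh_l(y)|\leq e^{\beta-\alpha l}\). By Lemma \ref{l: distortion}, \((E_n^\xi)^{-1}\) is \(\rho\)-univalent at \(y\), for some \(\rho\leq r\) independent of \(\xi\) and \(m\). This map sends \(y\) to \(x\), with derivative of modulus between \(e^{-m-c}\) and \(e^{-m}\). Comparing it with \((E_m^x)^{-1}\) by Lemma \ref{l: finiteness}, we obtain
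\[ E_m^x\in\Phi(\rho,Ae^c)\,E_n^\xi. \]

Let \(\sigma>0\) be a lower bound for the moduli of the derivatives of the elements of this finite set. By Lemma \ref{l: lines}(iii), every open arc \(V\ni\xi\) satisfies \(|E_m^x(V)|\geq\sigma r\) for all large \(m\). Given finitely many such points \(\xi\), choose disjoint arcs around them. Their images under \(E_m^x\) are disjoint, so there are at most \(1/(\sigma r)\) such points.
\end{proof}

\section{Differentiable rigidity}\label{s: rigidity}

\begin{proposition}\label{p: projective structure}
The group \(G\) preserves an analytic projective structure. That is, there is a real analytic function \(Q\) on \(\Sone\) such that
\begin{equation}\label{eq: invariance}
Q=(Q\circ g)\,(Dg)^2+\Sch g\qquad\text{for every } g\in G.
\end{equation}
\end{proposition}

\begin{proof}
We construct local solutions and then average them.

\vspace{0.2cm}

\noindent{\bf Claim 1 --} \textit{The limit \(Q_\xi(x)=\lim_n\Sch E_n^\xi(x)\) exists for every \((x,\xi)\in U\). Near each point of \(U\), it is analytic in \(x\) and independent of \(\xi\).}

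\vspace{0.2cm}

Fix \((x_0,\xi_0)\in U\), and take \(J\) and \(C\) from Proposition \ref{p: contraction}(1). By Lemma \ref{l: distortion}, there is \(\rho>0\) such that all the \(E_n^\xi\) with \(\xi\in J\) are \(\rho\)-univalent at \(x_0\). Put \(B=B(x_0,\rho/2)\). Choose a strip around \(\R\) on which every \(f\in F\) is holomorphic, with \(\Sch f\) holomorphic and bounded. By \eqref{eq: Koebe}, for large \(n\) this strip contains \(E_n^\xi(B)\) for all \(\xi\in J\). For such \(n\), \eqref{eq: cocycle} and \eqref{eq: Koebe} give
\begin{equation}\label{eq: step}
\sup_B|\Sch(fg)-\Sch g|\leq C'|Dg(x_0)|^2\qquad(f\in F,\ g=E_n^\xi,\ \xi\in J),
\end{equation}
with \(C'\) independent of \(n\) and \(\xi\). The right side is \(O(e^{-2\alpha n})\). So by Proposition \ref{p: comparison}(a), \(\Sch E_n^\xi\) converges uniformly on \(B\) to a holomorphic function.

Let \(\xi,\xi'\in J\). Join them by a finite sequence of points of \(J\) with consecutive distances at most \(\varepsilon e^{-n}\). By Proposition \ref{p: comparison}(b), we obtain a path \(g_0=E_n^\xi,g_1,\ldots,g_p=E_n^{\xi'}\) with \(g_{i+1}\in Fg_i\), all of whose vertices have the form \(E_n^\zeta\) with \(\zeta\in J\). After erasing loops, we may assume that the \(g_i\) are distinct. For large \(n\), \eqref{eq: step} and Lemma \ref{l: counting} with \(\delta=Ce^{-\alpha n}\) give
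\[ \sup_B\big|\Sch E_n^\xi-\Sch E_n^{\xi'}\big|\leq C'\sum_{i}|Dg_i(x_0)|^2\leq C'C_\rho\,Ce^{-\alpha n}. \]
The two limits therefore coincide on \(B\), which proves the claim.

\vspace{0.2cm}

\noindent{\bf Claim 2 --} \textit{If \((x,\xi)\in U\) and \(g\in G\), then \((g(x),g(\xi))\in U\) and}
\[ Q_\xi(x)=Q_{g(\xi)}(g(x))\,Dg(x)^2+\Sch g(x). \]

Put \(m=n-\lfloor\log|Dg(\xi)|\rfloor\). For large \(n\), Proposition \ref{p: comparison}(c) gives \(E_m^{g(\xi)}g=f_nE_n^\xi\) with \(f_n\in F\). Taking derivatives at \(x\) shows that \((g(x),g(\xi))\in U\). Taking Schwarzian derivatives at \(x\) gives
\[ \Sch E_m^{g(\xi)}(g(x))\,Dg(x)^2+\Sch g(x)=\Sch E_n^\xi(x)+O\big(|DE_n^\xi(x)|^2\big). \]
The claim follows by letting \(n\to\infty\).

\vspace{0.2cm}

Let \(\mathcal Q_x\) be the set of germs at \(x\) of the functions \(Q_\xi\) with \((x,\xi)\in U\). By Proposition \ref{p: contraction}(2), these \(\xi\) form the complement of a finite subset of the circle. By Claim 1, the germ is constant on each component of this complement. So \(\mathcal Q_x\) is finite and nonempty. By Claim 2, the affine map
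\begin{equation}\label{eq: affine}
q\longmapsto(q\circ g)\,(Dg)^2+\Sch g
\end{equation}
is a bijection from \(\mathcal Q_{g(x)}\) to \(\mathcal Q_x\). In particular the cardinality \(N(x)\) of \(\mathcal Q_x\) is \(G\)-invariant.

Choose representatives \(Q_{\xi_1},\ldots,Q_{\xi_{N(x)}}\) of the elements of \(\mathcal Q_x\). Since \(U\) is open, they define elements of \(\mathcal Q_y\) for all \(y\) in an arc around \(x\), and these elements are distinct by analyticity. Thus \(N(y)\geq N(x)\) near \(x\). The set where \(N\) takes its minimum is therefore closed, nonempty and invariant, and Lemma \ref{l: minimal} shows that \(N\) is constant. Hence the chosen functions represent all of \(\mathcal Q_y\) for \(y\) near \(x\). It follows that
\[ Q(x)=\frac1N\sum_{q\in\mathcal Q_x}q(x) \]
is analytic on \(\Sone\). It satisfies \eqref{eq: invariance} because the affine bijection \eqref{eq: affine} preserves means.
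\end{proof}

\begin{corollary}[Deroin]\label{c: classification}
Let \(G\subset\Diff\) be an expanding group that is locally discrete in the analytic category at some point. Then, for some integer \(k\geq1\), there is an analytic diffeomorphism from \(\Sone\) to the \(k\)-fold covering of \(\R P^1\) that conjugates \(G\) to a uniform lattice of \(\PGLk\).
\end{corollary}

\begin{proof}
View the function \(Q\) of Proposition \ref{p: projective structure} as a periodic function on \(\R\), and let \(\varphi:\R\to\R P^1\) be an analytic local diffeomorphism with \(\Sch\varphi=Q\). Let \(\widetilde G\) be the group of all lifts to \(\R\) of elements of \(G\). For \(g\in\widetilde G\), equations \eqref{eq: cocycle} and \eqref{eq: invariance} give \(\Sch(\varphi\circ g)=Q\). So \(\varphi\circ g=\theta(g)\circ\varphi\) for a homomorphism \(\theta:\widetilde G\to\PGL\).

We show that \(\theta\) is trivial on the translation \(\tau(x)=x+1\). Since \(\theta(\tau)\) preserves orientation, it is represented by a matrix \(P\in\mathrm{SL}_2(\R)\). Every \(g\in\widetilde G\) conjugates \(\tau\) to \(\tau^{\pm1}\), so \(\theta(g)\) conjugates the traceless matrix \(X=P-P^{-1}\) to \(\pm X\). Suppose that \(X\neq0\). Then \(X\) defines a vector field on \(\R P^1\) with at most two zeros, whose pullback \(v\) under \(\varphi\) satisfies
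\[ |v(g(x))|=|Dg(x)|\,|v(x)|\qquad(g\in\widetilde G,\ x\in\R). \]
Taking \(g=\tau\) shows that \(|v|\) is periodic, hence bounded. The derivatives of the elements of \(G\) are then bounded at any point where \(v\neq0\), contrary to Lemma \ref{l: lines}(i). Thus \(X=0\), which in \(\mathrm{SL}_2(\R)\) means that \(P=\pm\mathrm{Id}\).

Consequently \(\varphi\) descends to a covering \(\Sone\to\R P^1\), with some number \(k\geq1\) of sheets. This identifies \(\Sone\) analytically with the \(k\)-fold covering of \(\R P^1\), and \(G\) with a subgroup of \(\PGLk\). This subgroup is discrete, because a sequence tending to the identity in the Lie group does so uniformly on a complex neighborhood of each point of the circle.

It remains to prove cocompactness. Identify \(\R P^1\) with the boundary of the unit disc, on which \(\PGLk\) acts properly and transitively by conformal or anticonformal automorphisms. By Lemma \ref{l: lines}(i), the derivatives of the elements of \(G\) are unbounded at each boundary point. By compactness there is \(R<1\) such that every \(z\) with \(R<|z|<1\) satisfies \(|Dg(z)|\geq2\) for some \(g\in G\). For this \(g\),
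\[ 1-|g(z)|^2=|Dg(z)|\,(1-|z|^2)\geq2(1-|z|^2). \]
Iterating, we see that every \(G\)-orbit in the disc meets the compact set \(\{|z|\leq R\}\). So \(G\) is a uniform lattice.
\end{proof}

\end{document}
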